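\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathrm{D}^b}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
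\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Lagrangian subvarieties from hyperplane sections]{Lagrangian subvarieties from hyperplane sections of Fano fourfolds: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Guo, Liu and Zhang that produce Lagrangian subvarieties of the Fano variety of lines, the LLSvS eightfold and the double dual EPW sextic from Kuznetsov components of hyperplane sections. One exact triangle controls both the fibres and the differential of the map between the moduli spaces. For cubic fourfolds it shows that this map is a closed embedding. For Gushel--Mukai fourfolds it reduces birationality onto the image to the normal bundle of a single conic, and it also shows that the map is in general not injective.
\end{abstract}

\maketitle

\section{Introduction}

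\subsection{Fano fourfolds and hyperk\"ahler varieties}
This note gives a new proof of the main theorems of Guo, Liu and Zhang \cite{GLZ}, which construct Lagrangian subvarieties in moduli spaces of stable objects of a K3 category. The category comes from a smooth Fano fourfold $X$ of one of two kinds. We choose notation that covers both.

\subsubsection{Cubic fourfolds}
For a cubic $X\subset\PP^5$, put $\cB=\langle\oh_X\rangle$ and $r=2$.

\subsubsection{Gushel--Mukai fourfolds}
An ordinary Gushel--Mukai (GM) fourfold $X$ is cut out in $\Gr(2,V_5)$ by a hyperplane and a quadric. Write $\cU$ and $\cQ$ for the tautological subbundle and quotient bundle, and put $\cB=\langle\oh_X,\cU^\vee\rangle$ and $r=1$.

\smallskip
In both cases the Kuznetsov component $\Ku(X)=\langle\cB,\dots,\cB(r)\rangle^\perp$ has Serre functor $[2]$, and
\begin{equation}\label{sodX}
\D(X)=\langle\cB(-1),\Ku(X),\cB,\dots,\cB(r-1)\rangle .
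\end{equation}
Let $\pr_X$ be the projection to $\Ku(X)$ in \eqref{sodX}. The numerical Grothendieck group $\cN(\Ku(X))$ contains a distinguished lattice with basis $\Lambda_1,\Lambda_2$. Let $a,b$ be coprime, and let $\sigma$ be a stability condition as constructed in \cite{BLMS} or \cite{PPZ}, generic for $a\Lambda_1+b\Lambda_2$. The stable objects of this class form a projective hyperk\"ahler variety $\cM^X_\sigma(a,b)$ by \cite{BLMNPS,PPZ}.

\subsection{Hyperplane sections and Lagrangian subvarieties}
Let $j\colon Y\hookrightarrow X$ be a smooth hyperplane section, and let $\cB_Y$ be generated by $j^*\cB$. Then $\omega_Y=\oh_Y(-r)$ and
\[
\D(Y)=\langle\Ku(Y),\cB_Y,\dots,\cB_Y(r-1)\rangle .
\]
Let $\pr_Y$ be the projection to $\Ku(Y)$. The lattice $\cN(\Ku(Y))$ has a basis $\lambda_1,\lambda_2$. We take both bases as in \cite[Section 1]{GLZ}; the classes that we use are described in Section~\ref{sec:prelim}. Fix a Serre-invariant stability condition $\tau$ on $\Ku(Y)$, and let $\cM^Y_\tau(a,b)$ be the moduli space of stable objects of class $a\lambda_1+b\lambda_2$. The two sides are linked by the functor
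\[
\Phi:=\pr_X\circ j_*\colon\Ku(Y)\to\Ku(X).
\]

\begin{conjecture}[{\cite[Conjectures 1.2 and 1.3]{GLZ}}]\label{conj}
Whenever $\cM^Y_\tau(a,b)\neq\varnothing$, the rule $E\mapsto\Phi E$ maps it birationally onto a Lagrangian subvariety of $\cM^X_\sigma(a,b)$.
\end{conjecture}

\subsection{Main results}
We prove \cite[Theorems 1.6 and 1.7]{GLZ} in the following form.

\begin{theorem}\label{main1}
Let $Y$ be any smooth hyperplane section of a smooth cubic fourfold $X$.
\begin{enumerate}
\item The functor $\Phi$ induces a closed Lagrangian embedding $\cM^Y_\tau(1,1)\hookrightarrow\cM^X_\sigma(1,1)$. Its image is the surface $F(Y)$ in the Fano variety of lines $F(X)$.
\item If $X$ contains no plane, then $\Phi$ induces a closed Lagrangian embedding $\cM^Y_\tau(2,1)\hookrightarrow\cM^X_\sigma(2,1)$. Its image is the locus $Z_Y$ in the LLSvS eightfold given by the generalised twisted cubics on $Y$.
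\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Let $Y$ be any smooth hyperplane section of a very general GM fourfold $X$. Then $\Phi$ induces a finite morphism $q\colon\cM^Y_\tau(1,0)\to\cM^X_\sigma(1,0)$, birational onto a Lagrangian subvariety. Thus the double dual EPW surface of $Y$ is the normalisation of a Lagrangian surface in the double dual EPW sextic of $X$.
\end{theorem}

In particular, Conjecture~\ref{conj} holds in these three cases. The Lagrangians themselves were found by Voisin \cite{Voi}, Shinder and Soldatenkov \cite{SS}, and Iliev and Manivel \cite{IM}.

The proof in \cite{GLZ} computes $\Phi E$ and $j^*\Phi E$ for lines, two types of twisted cubics and three types of conics, and checks injectivity on points and on tangent vectors case by case. We compute none of these complexes. We use only the triangle
\[
TE\to j^*\Phi E\to E,\qquad T:=\sS^{-1}[2],
\]
where $\sS$ is the Serre functor of $\Ku(Y)$. For cubics $T$ raises phases, so $\Phi E$ determines $E$. For GM fourfolds $\Phi E$ determines $E$ unless the triangle splits. A splitting for the ideal sheaf of a conic $C$ gives a non-zero section of $N_{C/X}(-1)$, so it is enough to exhibit one conic without such a section.

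\begin{remark}
The closest earlier work is that of Feyzbakhsh, Guo, Liu and Zhang \cite{FGLZ}. For very general GM fourfolds they prove, by an induction on $\ext^1$, that $\Phi$ preserves semistability in every class. For general $Y$ they obtain finite unramified morphisms with Lagrangian image. Cubic fourfolds are considered in \cite[Appendix A]{FGLZ} and \cite[Section 8]{LLPZ}, and the three examples are revisited in \cite[Appendix A]{FGLZcube}.

We do not use these theorems, but several of our tools come from there. Lemma~\ref{lem:adj}, the triangle and its use on tangent spaces, and the stability test $\ext^1<8$ are found in \cite{FGLZ}. The triangle is an instance of the results of Kuznetsov and Perry on spherical functors \cite{KPserre}, and the test follows \cite[Appendix A]{BLMS}. We prove each directly in a few lines. What we add is the splitting criterion for the fibres (Lemma~\ref{lem:fibre}), the normal bundle argument that settles it for every smooth $Y$ (Lemmas~\ref{lem:split} and~\ref{lem:conic}), and Proposition~\ref{prop:notinj}. The descriptions of the individual moduli spaces are quoted, as they are in \cite{GLZ}.
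\end{remark}

\begin{remark}
Beyond the birational statement of their Theorem 1.7, Guo, Liu and Zhang assert that $q$ is a closed embedding \cite[Remark 1.8, Theorem 4.6]{GLZ}. This is false for general $Y$ by Proposition~\ref{prop:notinj}. So $q$ makes the EPW surface a subvariety of the sextic only in the birational sense of Theorem~\ref{main2}. This agrees with \cite{GL}, where $q$ is treated as an immersion.
\end{remark}

\subsection{Notation and conventions}
\begin{itemize}
\item The ground field is $\CC$, functors are derived, and $(1)$ is the twist by the hyperplane class $H$.
\item $I_{C/W}$ is the ideal sheaf of $C$ in $W$, and $\ext^i=\dim\Ext^i$.
\item $\phi(E)$ is the phase of a stable object $E$. An object and its shifts define the same point of a moduli space, so classes matter only up to sign.
\end{itemize}

\section{Stable objects in Kuznetsov components}\label{sec:prelim}
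This section collects the results that we quote.

\subsection{Serre-invariant stability conditions}
For a cubic threefold, $\sS F\cong\mathbf L_{\oh_Y}(F(1))[1]$, where $\mathbf L$ is the left mutation, and $\sS^3\cong[5]$ \cite{Kuz}. For a GM threefold, $\sS^2\cong[4]$ \cite[Proposition 2.6]{KP}. Serre-invariance means that $\sS$ preserves the $\widetilde{\mathrm{GL}}{}^+_2(\mathbb R)$-orbit of $\tau$. There is only one such orbit \cite{FP,JLLZ}.

\begin{lemma}\label{lem:phase}
If $E$ is $\tau$-stable, so is $TE$. We have $\phi(TE)>\phi(E)$ in the cubic case and $\phi(TE)=\phi(E)$ in the GM case.
\end{lemma}

\begin{proof}
By Serre-invariance, $T$ preserves stability and acts on phases by an increasing function. Now use $T^3\cong[1]$ in the cubic case and $T^2\cong\mathrm{id}$ in the GM case.
\end{proof}

In terms of $T$, Serre duality in $\Ku(Y)$ reads
\begin{equation}\label{serre}
\Ext^i(TE,F)\cong\Ext^{2-i}(F,E)^\vee .
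\end{equation}

\subsection{Moduli spaces}\label{sec:moduli}
The tangent space to either moduli space at $A$ is $\Ext^1(A,A)$, and $\cM^Y_\tau(a,b)$ is smooth wherever $\Ext^2(A,A)=0$. The symplectic form on $\cM^X_\sigma(a,b)$ is the Yoneda product with values in $\Ext^2(A,A)\cong\CC$. The functor $\Phi$ is of Fourier--Mukai type, so it acts on families. Hence, if it sends every point of $\cM^Y_\tau(a,b)$ to a point of $\cM^X_\sigma(a,b)$, it induces a morphism whose differential is the action of $\Phi$ on $\Ext^1$.

A generalised twisted cubic $C$ spans a $\PP^3$, and these curves are exactly the following (\cite{PS}, \cite[Section 1]{LLSvS}):
\begin{itemize}
\item the Cohen--Macaulay (CM) curves with Hilbert polynomial $3t+1$;
\item the curves whose ideal, in suitable coordinates, is $(x_0^2,x_0x_1,x_0x_2,h)$, where $h(x_1,x_2,x_3)$ is a non-zero cubic singular at $p=[0:0:0:1]$.
\end{itemize}
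Suppose that $C$ lies on a cubic fourfold $X$ without planes. We write $S_C=\langle C\rangle\cap X$, and $\alpha(C)$ for the image of $C$ in the LLSvS eightfold $Z$ \cite{LLSvS}. Thus $Z_Y=\{\alpha(C):C\subset Y\}$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{LPZ}}]\label{thm:cubic4}
Let $X$ be a cubic fourfold. Then $l\mapsto\pr_X(I_{l/X})$ is an isomorphism $F(X)\cong\cM^X_\sigma(1,1)$. If $X$ contains no plane, then $\alpha(C)\mapsto\pr_X(I_{C/S_C}(2))$ is an isomorphism $Z\cong\cM^X_\sigma(2,1)$.
\end{theorem}

In the notation of \cite{LPZ}, these objects are $P_l$ and $F'_C[1]$.

\begin{theorem}\label{thm:cubic3}
Let $Y$ be a smooth cubic threefold.
\begin{enumerate}
\item \cite[Theorem 1.1]{PY} The map $l\mapsto I_{l/Y}$ is an isomorphism $F(Y)\cong\cM^Y_\tau(1,1)$.
\item \cite[Theorems 6.1, 7.1 and 8.7]{BBF} The space $\cM^Y_\tau(2,1)$ is a projective variety. Its points are the kernels of the surjective evaluation maps
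\[
\oh_Y^{\oplus4}\to I_{p/Y}(1)\qquad\text{and}\qquad\oh_Y^{\oplus3}\to\cL .
\]
Here $p$ is any point of $Y$, and $\cL$ is any rank one reflexive sheaf on a hyperplane section $S\subset Y$ with $\chi(\cL(t))=\frac32(t+1)(t+2)$. Every such $S$ is normal and integral, and every such $\cL$ has $h^0(\cL)=3$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 7.3]{DK}, \cite[Section 7]{JLLZ}}]\label{thm:gm3}
Let $Y$ be a smooth ordinary GM threefold. Its double dual EPW surface is integral, normal and projective, and the Hilbert scheme $G(Y)$ of conics is the blow-up of this surface at one point. The map $C\mapsto\pr_Y(I_{C/Y})$ is a morphism $G(Y)\to\cM^Y_\tau(1,0)$ which identifies $\cM^Y_\tau(1,0)$ with the blow-down. Off the exceptional curve, $I_{C/Y}\in\Ku(Y)$.
\end{theorem}

In the GM case we have $\chi(\lambda_i,\lambda_k)=-\delta_{ik}$ and $\chi(\Lambda_i,\Lambda_k)=-2\delta_{ik}$, and restricting Chern characters gives $j^*\Lambda_i=\pm2\lambda_i$. A very general GM fourfold is ordinary and satisfies $\cN(\Ku(X))=\mathbb Z\Lambda_1\oplus\mathbb Z\Lambda_2$ \cite[Proposition 2.25]{KP}. For such $X$, the space $\cM^X_\sigma(1,0)$ is the double dual EPW sextic \cite[Theorem 1.1]{GLZconics}. We use this last fact only to name the target of $q$.

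\section{Proof of Theorem~\ref{main1}}
The first three lemmas apply to both kinds of fourfolds.

\begin{lemma}\label{lem:adj}
\leavevmode
\begin{enumerate}
\item $\Phi(\pr_YA)\cong\pr_X(j_*A)$ for every $A\in\D(Y)$.
\item The functor $j^*$ maps $\Ku(X)$ to $\Ku(Y)$ and is left adjoint to $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $G\in\D(X)$ sits in a triangle $G(-1)\to G\to j_*j^*G$. Take $G\in\cB(i)$ with $0\le i\le r-1$. Then $\pr_X(j_*j^*G)=0$, which gives (1).

For $F\in\Ku(X)$ we have $\RHom(G,F)=\RHom(G,F(-1))=0$. Hence $\RHom(j^*G,j^*F)=\RHom(G,j_*j^*F)=0$, that is, $j^*F\in\Ku(Y)$. For $E\in\Ku(Y)$ we have $\RHom(G,j_*E)=0$, so \eqref{sodX} gives a triangle
\begin{equation}\label{defPhi}
\Phi E\to j_*E\to N,\qquad N\in\cB(-1).
\end{equation}
As $\RHom(F,N)=0$, we get $\Hom(F,\Phi E)=\Hom(F,j_*E)=\Hom(j^*F,E)$.
\end{proof}

\begin{lemma}\label{lem:triangle}
For $E\in\Ku(Y)$, the counit fits into a triangle
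\begin{equation}\label{key}
TE\to j^*\Phi E\to E,
\end{equation}
and there is an exact sequence
\begin{multline}\label{les}
\Ext^2(E,E)^\vee\to\Ext^1(E,E)\xrightarrow{\ \Phi\ }\Ext^1(\Phi E,\Phi E)\\
\to\Ext^1(E,E)^\vee\to\Ext^2(E,E).
\end{multline}
If $\Ext^2(E,E)=0$, then $\Phi$ embeds $\Ext^1(E,E)$ as a half-dimensional subspace on which the Yoneda product vanishes.
\end{lemma}

\begin{proof}
Let $K\in\Ku(Y)$ be the fibre of the counit $j^*\Phi E\to j^*j_*E\to E$. Since $Y$ is a divisor, the fibre of the second arrow is $E(-1)[1]$ \cite[Corollary 11.4]{Huy}. The octahedral axiom and \eqref{defPhi} give a triangle $K\to E(-1)[1]\to j^*N$. Let $F\in\Ku(Y)$. As $j^*N\otimes\omega_Y^{-1}\in\cB_Y(r-1)$, Serre duality on $Y$ gives $\RHom(F,j^*N)=0$. So, naturally in $F$,
\begin{equation}\label{represent}
\Hom(F,K)\cong\Hom(F,E(-1)[1]).
\end{equation}
In the GM case $\omega_Y=\oh_Y(-1)$, so the right side is
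\[
\Hom(E,F[2])^\vee=\Hom(F,\sS E[-2])=\Hom(F,TE).
\]
In the cubic case it is
\[
\Hom(\mathbf L_{\oh_Y}(F(1)),E[1])=\Hom(\sS F,E[2])=\Hom(F,TE).
\]
By Yoneda's lemma $K\cong TE$, which proves \eqref{key}.

Applying $\Hom(-,E)$ to \eqref{key}, and using adjunction and \eqref{serre}, gives \eqref{les}. The last assertion follows, because $\Phi(x)\circ\Phi(y)=\Phi(x\circ y)$ and $x\circ y\in\Ext^2(E,E)$ for $x,y\in\Ext^1(E,E)$.
\end{proof}

\begin{lemma}\label{lem:fibre}
Let $E\not\cong F$ be $\tau$-stable objects with $\Phi E\cong\Phi F\neq0$. Then $X$ is a GM fourfold, $F\cong TE$, and the triangle \eqref{key} splits.
\end{lemma}

\begin{proof}
Suppose that $\phi(F)\le\phi(E)$, so that $\Hom(E,F)=0$. The isomorphism is adjoint to a non-zero map $u\colon j^*\Phi E\to F$, whose restriction to $TE$ must then be non-zero. Thus $\phi(TE)\le\phi(F)\le\phi(E)$. By Lemma~\ref{lem:phase}, we are in the GM case and the three phases agree. So $TE\to F$ is an isomorphism, and $u$ splits \eqref{key}. In particular $\phi(F)<\phi(E)$ cannot occur, and by symmetry neither can $\phi(F)>\phi(E)$.
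\end{proof}

\begin{corollary}\label{cor:cubic}
Let $X$ be a cubic fourfold. Suppose that $\cM^Y_\tau(a,b)$ is proper and that $\Phi$ sends its points to points of $\cM^X_\sigma(a,b)$. Then $\Phi$ induces a closed Lagrangian embedding.
\end{corollary}

\begin{proof}
The induced morphism is proper, and it is injective by Lemma~\ref{lem:fibre}. At every point, $\Ext^2(E,E)=\Hom(TE,E)^\vee=0$ by Lemma~\ref{lem:phase}. So the source is smooth, and the differential is injective with Lagrangian image by Lemma~\ref{lem:triangle}.
\end{proof}

\subsection{$(a,b)=(1,1)$: Lines}
For any closed subscheme $C\subset Y$ there is an exact sequence
\begin{equation}\label{ideals}
0\to\oh_X(-1)\to I_{C/X}\to j_*I_{C/Y}\to0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main1}(1)]
For a line $l\subset Y$, sequence \eqref{ideals} gives $\Phi(I_{l/Y})\cong\pr_X(I_{l/X})$. By Theorems~\ref{thm:cubic4} and~\ref{thm:cubic3}(1), $\Phi$ acts on points as the inclusion $F(Y)\subset F(X)$. Apply Corollary~\ref{cor:cubic}.
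\end{proof}

\subsection{$(a,b)=(2,1)$: Twisted cubics}
Assume that $X$ contains no plane. If $C\subset Y$, then $S_C$ is a hyperplane section of $Y$. We first restate Theorem~\ref{thm:cubic3}(2) in terms of curves.

\begin{lemma}\label{lem:cubics}
The points of $\cM^Y_\tau(2,1)$ are exactly the objects $\pr_Y(I_{C/S_C}(2))$, where $C\subset Y$ is a generalised twisted cubic.
\end{lemma}

\begin{proof}
Since $\pr_Y(\oh_Y)=0$, the points listed in Theorem~\ref{thm:cubic3}(2) are the objects $\pr_Y(\cL)$ and $\pr_Y(I_{p/Y}(1))$.

If $C$ is CM, then $I_{C/S_C}(2)$ is reflexive with Hilbert polynomial $\frac32(t+1)(t+2)$, so it is one of the sheaves $\cL$. Conversely, each $\cL$ has $\chi(\cL(-3))=3$ and $h^0(\cL(-3))=0$, so $\Hom(\cL,\oh_S(2))=H^2(\cL(-3))^\vee\ne0$. Hence $\cL\cong I_{C/S}(2)$ for a CM curve $C\subset S$, whose Hilbert polynomial is $\chi(\oh_S(t))-\chi(\cL(t-2))=3t+1$.

If $C$ is not CM, its equations give $I_{C/S_C}=x_0I_{p/S_C}$. So $I_{C/S_C}(2)\cong I_{p/Y}(1)/\oh_Y$, which has the same projection as $I_{p/Y}(1)$. Every $p\in Y$ occurs: let $S$ be the tangent hyperplane section at $p$, let $x_0$ be a non-zero linear form on $\langle S\rangle$ vanishing at $p$, and define $C\subset S$ by the ideal $x_0I_{p/S}$.
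\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(2)]
By Lemma~\ref{lem:adj}(1), $\Phi$ sends $\pr_Y(I_{C/S_C}(2))$ to $\pr_X(I_{C/S_C}(2))$, which is the point $\alpha(C)$ by Theorem~\ref{thm:cubic4}. So by Lemma~\ref{lem:cubics}, it sends the points of $\cM^Y_\tau(2,1)$ onto $Z_Y$. Apply Corollary~\ref{cor:cubic}.
\end{proof}

\section{Proof of Theorem~\ref{main2}}
From now on, $X$ is a very general GM fourfold.

\subsection{$(a,b)=(1,0)$: Stability}
We use Mukai's lemma \cite[Lemma 2.5]{BB}: for a triangle $A'\to A\to A''$ in a K3 category with $\Hom(A',A'')=0$, one has
\[
\ext^1(A',A')+\ext^1(A'',A'')\le\ext^1(A,A).
\]

\begin{lemma}\label{lem:stable}
The functor $\Phi$ sends every point $E$ of $\cM^Y_\tau(1,0)$ to a point of $\cM^X_\sigma(1,0)$.
\end{lemma}

\begin{proof}
By adjunction $\chi(\Lambda_i,\Phi E)=\pm2\chi(\lambda_i,E)$, so $[\Phi E]=\pm\Lambda_1$. By \eqref{serre} and Lemma~\ref{lem:phase}, $\ext^2(E,E)\le1$ and the higher Ext groups vanish. As $\chi(E,E)=-1$, this gives
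\begin{equation}\label{ext1}
\ext^1(E,E)=2+\ext^2(E,E)\le3 .
\end{equation}
Hence $\ext^1(\Phi E,\Phi E)\le6$ by \eqref{les}.

A $\sigma$-semistable object $A$ has non-zero class in $\mathbb Z\Lambda_1\oplus\mathbb Z\Lambda_2$, so
\[
\ext^1(A,A)=2\dim\Hom(A,A)-\chi(A,A)\ge4 .
\]
By Mukai's lemma and induction, an object with $n$ Harder--Narasimhan factors has $\ext^1\ge4n$. So $\Phi E$ is semistable, and it is stable because $\sigma$ is generic.
\end{proof}

\subsection{$(a,b)=(1,0)$: Conics}
It remains to see that \eqref{key} does not split for a general conic. We test this on the space $\Hom_X(I_{C/X},\oh_C(-1))=H^0(N_{C/X}(-1))$.

\begin{lemma}\label{lem:split}
Let $C\subset Y$ be a conic with $E=I_{C/Y}\in\Ku(Y)$. If \eqref{key} splits, then $\Hom_X(I_{C/X},\oh_C(-1))\neq0$.
\end{lemma}

\begin{proof}
By \eqref{sodX} we have $\Ext^1(\Phi E,\oh_X(-1))=0$, so $\Phi E\to j_*E$ lifts to $I_{C/X}$ in \eqref{ideals}. The counit therefore factors through the surjection in
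\[
0\to\oh_C(-1)\to I_{C/X}|_Y\to I_{C/Y}\to0 ,
\]
whose kernel is $I_{Y/X}/I_{Y/X}I_{C/X}$. A section of the counit splits this sequence, and so gives a surjection $I_{C/X}\to\oh_C(-1)$.
\end{proof}

\begin{lemma}\label{lem:conic}
A general conic $C\subset Y$ satisfies $\Hom_X(I_{C/X},\oh_C(-1))=0$.
\end{lemma}

\begin{proof}
The condition is open and $G(Y)$ is irreducible, so one example suffices. Write $Y=X\cap\{\omega=0\}$ with $\omega\in\wedge^2V_5^\vee$. As $\dim V_5$ is odd, the kernel of $\omega$ contains a vector $v\ne0$. The section of $\cQ$ given by $v$ vanishes exactly on $P=\PP(v\wedge V_5)\cong\PP^3$, and $\omega$ vanishes on $P$. Hence $C:=P\cap X$ lies in $Y$.

The scheme $C$ is cut out in $P$ by a linear and a quadratic equation. Since $\mathrm{Pic}(Y)=\mathbb ZH$ and $H^3=10$, there are no planes or quadric surfaces in $Y$. So $C$ is a conic.

The surjection $\cQ^\vee\to I_{C/X}$ embeds $\Hom_X(I_{C/X},\oh_C(-1))$ in $H^0(\cQ(-1)|_C)$. The tautological sequence on $P=\PP(V_5/v)$ gives
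\[
0\to\oh_C(-2)\to\oh_C(-1)^{\oplus4}\to\cQ(-1)|_C\to0 .
\]
Here $H^0(\oh_C(-1))=0$. As $\omega_C=\oh_C(-1)$, the map $H^1(\oh_C(-2))\to H^1(\oh_C(-1))^{\oplus4}$ is dual to the surjection $H^0(\oh_P(1))\to H^0(\oh_C(1))$, so it is injective. Thus $H^0(\cQ(-1)|_C)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Lemma~\ref{lem:stable} gives the morphism $q$. By Theorem~\ref{thm:gm3}, its source is the double dual EPW surface, which is integral, normal and projective. By Lemma~\ref{lem:fibre}, the fibres have at most two points, so $q$ is finite.

A general point of the source is $E=I_{C/Y}$ for a general conic $C$. For such $E$ the triangle \eqref{key} does not split, by Lemmas~\ref{lem:split} and~\ref{lem:conic}. So $E$ is the only point of its fibre by Lemma~\ref{lem:fibre}, and $q$ is birational onto its image.

At a smooth point of the surface we have $\ext^1(E,E)=2$, so $\Ext^2(E,E)=0$ by \eqref{ext1}. By Lemma~\ref{lem:triangle}, the image of $dq$ there is a Lagrangian subspace. Hence the image of $q$ is Lagrangian.
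\end{proof}

\section{Failure of injectivity in Theorem~\ref{main2}}
This section is not needed for the theorems. It shows that Theorem~\ref{main2} cannot be improved to an embedding.

\begin{proposition}\label{prop:notinj}
If $Y\subset X$ is a general hyperplane section, then $q$ is not injective.
\end{proposition}

\begin{proof}
Here $Y$ is a general GM threefold, so $M=\cM^Y_\tau(1,0)$ is a smooth surface of general type \cite{Log,DIM}. Hence $c_2(M)>0$ \cite[Chapter VII]{BHPV}, and every regular $1$-form on $M$ has a zero.

For $E\in M$, the triangle $E(-1)[1]\to j^*j_*E\to E$ has a connecting map
\[
\epsilon_E\in\Ext^2(E,E\otimes\omega_Y)=\Ext^1(E,E)^\vee .
\]
The same triangle exists for an \'etale local universal family and commutes with restriction to points of $M$. By relative Serre duality, the covectors $\epsilon_E$ therefore form a regular $1$-form on $M$. Let $E$ be a zero of this form.

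Under \eqref{represent}, $\epsilon_E$ corresponds to the connecting map of \eqref{key}. So \eqref{key} splits, and
\[
\Hom(\Phi TE,\Phi E[2])^\vee\cong\Hom(\Phi E,\Phi TE)\cong\Hom(j^*\Phi E,TE)\neq0 .
\]
The Euler form on $\cN(\Ku(Y))$ is symmetric, so $[TE]=[E]$ and $TE\in M$. Thus $\Phi E$ and $\Phi TE$ are stable of the same class, and their phases differ by an even integer. The non-vanishing above forces $\Phi TE$ to be $\Phi E$ or $\Phi E[2]$. Hence $q(TE)=q(E)$.

Finally, $M$ is smooth, so $\Hom(TE,E)=\Ext^2(E,E)^\vee=0$ by \eqref{ext1}. Since $E$ and $TE$ have the same phase, they are distinct points of $M$.
\end{proof}

\begin{remark}
The injectivity argument of \cite{GLZ} rests on their Lemma 4.4. Its proof takes a certain singular quadric threefold to be a cone over a smooth quadric surface, and does not consider quadrics of rank three.
\end{remark}

\end{document}
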